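\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short construction of segregated bubbling solutions]
{A Short Construction of Segregated Bubbling Solutions for a
Brezis--Nirenberg System with Sublinear Competitive Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Zhang proved that the competitive Brezis--Nirenberg system in
dimension $N\ge5$ has nonnegative solutions whose two components blow up at
two prescribed critical points of the Robin function, under a local degree
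condition at these points. We give a short proof of their theorem under the
same hypotheses. It also yields the optimal uniform bound for the remainder
and removes the loss in the exponent of their dead-core radius.

\smallskip
The coupling is not Lipschitz, and the original proof isolates it in a
nonlinear exterior minimization problem. We compose the Green operator with the
positive part instead. This does not change the nonnegative solutions, and it
makes the coupling a small continuous perturbation in the supremum norm. One
Leray--Schauder homotopy then gives the corrections, the scales and the centers
together.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main contributions}

This paper is concerned with the critical Schr\"odinger system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_1=\epsilon u_1+u_1^{q}+\beta u_2^{p}u_1^{p-1}&\text{in }\Omega,\\[1mm]
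-\Delta u_2=\epsilon u_2+u_2^{q}+\beta u_1^{p}u_2^{p-1}&\text{in }\Omega,\\[1mm]
u_1,u_2\in H_0^1(\Omega),\quad u_1,u_2\ge0,\quad u_1,u_2\not\equiv0,
\end{cases}
\end{equation}
taken in the weak sense. The domain $\Omega\subset\R^N$ is smooth and bounded,
$N\ge5$, $\epsilon>0$ is small, $\beta<0$ is fixed, and
\[
p=\frac N{N-2}\in(1,2),\qquad q=2p-1=\frac{N+2}{N-2}.
\]

For $\beta=0$ each equation is the problem of Brezis and Nirenberg \cite{BN}.
Its solutions with one bubble concentrate at critical points of the Robin
function \cite{Han,Rey}. Such solutions were built by Rey \cite{Rey}, and
solutions with several bubbles by Musso and Pistoia \cite{MP}. For the cubic
system in dimension four, Pistoia and Tavares \cite{PT} found
\emph{segregated} families, in which different components concentrate at
different points.

When $N\ge5$ the factor $u_i^{p-1}$ is not Lipschitz at zero, so the
contraction argument of the usual Lyapunov--Schmidt reduction breaks down.
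Guo and Zhang \cite{GZ} nevertheless constructed segregated solutions of
\eqref{eq:system}, by a method developed in \cite{GZsub,GGZ1}. They minimize a
truncated energy outside two balls and show that each component of the
minimizer has a \emph{dead core}, that is, it vanishes near the other bubble.
They then run a contraction on the inner data and select the parameters by
Brouwer degree. Gao, Guo and Zhang \cite{GGZ2} have since treated domains with
shrinking holes, again through an exterior minimization. Dead cores for large
$|\beta|$ are studied by Tavares, Verzini and Yu \cite{TVY}. We know of no
proof of the theorem of \cite{GZ} other than the original one.

Our contribution is a direct proof, based on two observations. Put
$s=\epsilon^{1/(N-4)}$ and rescale so that the bubbles have unit size. The
centers are then at distance of order $1/s$, and the natural size of the
correction is $s^{N-2}$.

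First, the coupling can be made this small everywhere. Write one rescaled
equation as $-\Delta v=f-g$, where $f\ge0$ is the self-interaction and $g\ge0$
is the coupling, and let $\G$ be the Green operator. Near the other bubble,
$\G g$ can be of order $s^2$, which is too large. But $f$ and $g$ vanish
wherever $v$ does, so the equation for $v\ge0$ is equivalent to
\begin{equation}\label{eq:idea}
v=(\G f-\G g)_+=\G f-\min\{\G f,\G g\}.
\end{equation}
The minimum is $O(s^{N-2})$, because $\G g$ is small near the bubble of $v$
and $\G f$ is small away from it.

Second, no contraction is needed if the corrections and the parameters are
found at the same time by Leray--Schauder degree. Continuity of the coupling is
then enough. We never need the correction to be unique or to depend
continuously on the parameters.

The proof therefore uses a single unweighted norm and inverts a single linear
operator, which does not depend on $\epsilon$. It requires no exterior problem,
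no gluing and no Pohozaev identity, and dead cores play no part in the
existence argument. Apart from basic linear theory, we quote only the
nondegeneracy of the bubble and the standard properties of the degree. Both are
stated in Appendix~\ref{app}.

Several ingredients come from earlier work. The limiting equations for the
scales and centers are those of \cite{Rey,MP,GZ}. The pointwise bound
\eqref{eq:g} for the coupling, its negligibility in those equations, and the
final diagonal argument appear in \cite{GZ}. Composing a map with a retraction
onto a cone is a standard device of fixed point index theory \cite{Amann}; here
it serves to gain an estimate. Solving for corrections and parameters together
by compactness is familiar from parabolic gluing, see for instance
\cite[Section~6]{SWZ}. The comparison argument for dead cores is classical, see
\cite{PS} and \cite[Proposition~3.1]{TVY}.

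\subsection{Notation and main results}

Write $\jb y=(1+|y|^2)^{1/2}$ and $t_+=\max\{t,0\}$. The standard bubbles are
\[
U(y)=C_N\jb y^{2-N},\qquad
U_{\mu,\xi}(x)=\mu^{-\frac{N-2}2}U\Big(\frac{x-\xi}\mu\Big),\qquad
C_N=[N(N-2)]^{\frac{N-2}4}.
\]
They solve $-\Delta u=u^q$ in $\R^N$. The projection
$PU_{\mu,\xi}\in H_0^1(\Omega)$ is defined by
$-\Delta PU_{\mu,\xi}=U_{\mu,\xi}^q$ in $\Omega$.

For $\xi\in\Omega$, denote by $H(\cdot,\xi)$ the harmonic function in $\Omega$
with boundary values $|x-\xi|^{2-N}$. The Robin function
$\varphi_\Omega(\xi)=H(\xi,\xi)$ is smooth and positive. Since $H$ is
symmetric, $\nabla\varphi_\Omega(\xi)=2\nabla_xH(\xi,\xi)$. We also set
\[
A=\frac{N-2}2\,C_N\int_{\R^N}U^q,\qquad B=\int_{\R^N}U^2 .
\]

\begin{Def}[\cite{GZ}]\label{def:degree}
A critical point $x_0$ of $\varphi_\Omega$ satisfies the \emph{local degree
condition} when each neighborhood of $x_0$ in $\Omega$ compactly contains an
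open set $D\ni x_0$ with $0\notin\nabla\varphi_\Omega(\partial D)$ and
$\deg(\nabla\varphi_\Omega,D,0)\ne0$.
\end{Def}

The following is the main theorem of Guo and Zhang \cite[Theorem~1.2]{GZ}.

\begin{Thm}\label{thm:main}
Let $N\ge5$ and $\beta<0$. Let $\bar\xi_1\ne\bar\xi_2$ be critical points of
$\varphi_\Omega$ that satisfy the local degree condition, and put
\[
\lambda_i^0=\Big(\frac B{A\varphi_\Omega(\bar\xi_i)}\Big)^{\frac1{N-4}},
\qquad i=1,2.
\]
For every sufficiently small $\epsilon>0$ there are a solution
$(u_{1,\epsilon},u_{2,\epsilon})$ of \eqref{eq:system}, points
$\xi_{i,\epsilon}\in\Omega$ and scales
$\mu_{i,\epsilon}=\epsilon^{1/(N-4)}\lambda_{i,\epsilon}$ such that, for
$i=1,2$ and as $\epsilon\to0$,
\[
(\lambda_{i,\epsilon},\xi_{i,\epsilon})\to(\lambda_i^0,\bar\xi_i),
\qquad
\|u_{i,\epsilon}-PU_{\mu_{i,\epsilon},\xi_{i,\epsilon}}\|_{L^\infty(\Omega)}\to0 .
\]
\end{Thm}

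We obtain it from a quantitative statement at the scale of the bubbles.
Functions on $\Omega$ are extended by zero.

\begin{Thm}\label{thm:rescaled}
The solutions and parameters in Theorem~\ref{thm:main} can be chosen so that
\begin{equation}\label{eq:rescaled-bound}
\sup_{y\in\R^N}\Big|\mu_{i,\epsilon}^{\frac{N-2}2}
u_{i,\epsilon}(\xi_{i,\epsilon}+\mu_{i,\epsilon}y)-U(y)\Big|
\le C\epsilon^{\frac{N-2}{N-4}}
\end{equation}
and
\begin{equation}\label{eq:rate}
\|u_{i,\epsilon}-PU_{\mu_{i,\epsilon},\xi_{i,\epsilon}}\|_{L^\infty(\Omega)}
\le C\epsilon^{\frac{N-2}{2(N-4)}}
\end{equation}
for $i=1,2$, with $C$ independent of $\epsilon$.
\end{Thm}

\begin{Thm}\label{thm:dead}
There is $c>0$ such that, for all sufficiently small $\epsilon$, the solutions
of Theorem~\ref{thm:rescaled} satisfy
\[
u_{j,\epsilon}(x)=0\qquad\text{whenever }
|x-\xi_{i,\epsilon}|<c\,\epsilon^{\frac1{N-4}-\frac1{N-2}},
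\qquad\{i,j\}=\{1,2\}.
\]
\end{Thm}

\begin{Rem}
These statements contain the other two theorems of \cite{GZ}. In the variables
of \eqref{eq:system}, Theorem~1.3 of that paper gives \eqref{eq:rate} with
right-hand side $C\epsilon^\sigma$ for some $\sigma>0$. Its Theorem~1.4 gives
the dead-core radius $\epsilon^{\frac1{N-4}-\frac{1-\varrho}{N-2}}$ for each
small $\varrho>0$.

The exponent in \eqref{eq:rate} is optimal. Indeed,
$u_{1,\epsilon}(\xi_{2,\epsilon})=0$ by Theorem~\ref{thm:dead}, while the
maximum principle gives
\[
\mu_{1,\epsilon}^{-\frac{N-2}2}
PU_{\mu_{1,\epsilon},\xi_{1,\epsilon}}(\xi_{2,\epsilon})
\longrightarrow
C_N\big(|\bar\xi_2-\bar\xi_1|^{2-N}-H(\bar\xi_2,\bar\xi_1)\big)>0.
\]
\end{Rem}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the scales and inverts the linearized operator
in $\R^N$. In Section~\ref{sec:nonlinear} we set up \eqref{eq:idea} and
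estimate its error terms. Section~\ref{sec:reduced} contains the degree
argument and the proofs of the three theorems. Appendix~\ref{app} records the
standard facts that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scales, regions, and potentials}

Throughout, $\{i,j\}=\{1,2\}$ and $s=\epsilon^{1/(N-4)}$. Choose $\delta>0$ so
that the balls $B_{3\delta}(\bar\xi_1)$ and $B_{3\delta}(\bar\xi_2)$ are
disjoint and lie in $\Omega$. The parameters range over the compact sets
\[
(\lambda_i,\xi_i)\in\mathcal P_i
:=[\lambda_i^0/2,\,2\lambda_i^0]\times\overline{B_\delta(\bar\xi_i)} .
\]
We study the $i$th equation in its own variable $y=(x-\xi_i)/\mu_i$, and put
\[
\mu_i=s\lambda_i,\qquad
\Omega_i=\frac{\Omega-\xi_i}{\mu_i},\qquad
R_i=\frac\delta{\mu_i},\qquad
a_i=\frac{\xi_j-\xi_i}{\mu_i}\in\Omega_i .
\]
Both $R_i$ and $\operatorname{diam}\Omega_i$ are comparable to $1/s$. With
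$B_R=B_R(0)$, we have
\begin{equation}\label{eq:geometry}
B_{2R_i}\subset\Omega_i,\qquad |a_i|\ge4R_i,\qquad
\epsilon\mu_i^2=\lambda_i^2s^{N-2}.
\end{equation}

Let $X$ be the space of continuous functions on $\R^N$ that tend to zero at
infinity, with the supremum norm $\|\cdot\|$. Integrals without a domain are
over $\R^N$. We denote the Newton potential by
\[
\Gamma f=\frac1{(N-2)|\mathbb S^{N-1}|}\,|\cdot|^{2-N}*f .
\]
By Lemma~\ref{lem:newton},
\begin{equation}\label{eq:newton}
\Gamma\big(\jb\cdot^{-b}\big)(y)\le C_b\jb y^{2-b}\qquad\text{for }2<b<N .
\end{equation}
For bounded $f$ vanishing outside $\Omega_i$, let $\G_if\in X$ be the solution
in $H_0^1(\Omega_i)$ of $-\Delta u=f$, extended by zero. If $f\ge0$, the
maximum principle gives $0\le\G_if\le\Gamma f$.

\subsection{The linear problem}

Set
\[
W=qU^{q-1}=N(N+2)\jb y^{-4},\qquad
Z_0=\partial_\mu U_{\mu,0}\big|_{\mu=1},\qquad
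Z_k=-\partial_kU\quad(1\le k\le N).
\]
Then $|Z_0|\le C\jb y^{2-N}$, and $|Z_k|\le C\jb y^{1-N}$ for $k\ge1$. Since
$-\Delta Z_k=WZ_k$ for $0\le k\le N$, Lemma~\ref{lem:newton} gives
$\Gamma(WZ_k)=Z_k$. Likewise $\Gamma(U^q)=U$. For $\phi\in X$ define
\[
K\phi=\Gamma(W\phi),\qquad \ell_k(\phi)=\int WZ_k\phi\quad(0\le k\le N).
\]
The functionals $\ell_k$ are bounded on $X$. By Fubini's theorem,
\begin{equation}\label{eq:duality}
\ell_k(\Gamma f)=\int fZ_k\qquad\text{whenever }|f|\le C\jb y^{-3}.
\end{equation}
Differentiating $\int U_{\mu,0}^2=\mu^2B$ and
$\int U_{\mu,0}^q=\mu^{(N-2)/2}\int U^q$ at $\mu=1$, we get
\begin{equation}\label{eq:int0}
\int UZ_0=B,\qquad C_N\int WZ_0=A .
\end{equation}
For $1\le k,l\le N$, oddness and the identity $WZ_k=-\partial_k(U^q)$ give
\begin{equation}\label{eq:intk}
\int UZ_k=\int WZ_k=0,\qquad C_N\int WZ_k\,y_l=\frac{2A}{N-2}\,\delta_{kl}.
\end{equation}

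\begin{Lem}\label{lem:linear}
The operator $K:X\to X$ is compact. There is a bounded linear operator
$L:X\to X$ such that $(I-K)LE=E$ for every $E\in X$ with
$\ell_0(E)=\dots=\ell_N(E)=0$.
\end{Lem}

\begin{proof}
Lemma~\ref{lem:newton} gives $|K\phi|\le C\|\phi\|\jb y^{-2}$ and
$|\nabla K\phi|\le C\|\phi\|$. Hence $K$ is compact by the Arzel\`a--Ascoli
theorem.

Let $X_0=\bigcap_k\ker\ell_k$. The matrix $(\ell_k(Z_l))$ is positive definite,
so $X=X_0\oplus\operatorname{span}\{Z_0,\dots,Z_N\}$. Let $\Pi$ be the
associated bounded projection onto $X_0$. By \eqref{eq:duality} we have
$\ell_k(K\phi)=\ell_k(\phi)$, so $K$ maps $X_0$ into itself.

Suppose that $\phi\in X_0$ and $\phi=K\phi$. If $|\phi|\le C\jb y^{-b}$ with
$0\le b\le N-4$, then $|W\phi|\le C\jb y^{-b-3}$, and \eqref{eq:newton} gives
$|\phi|\le C\jb y^{-b-1}$. Starting from $b=0$ we reach
$|\phi|\le C\jb y^{3-N}$. Thus $W\phi\in L^{2N/(N+2)}(\R^N)$ and
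$\phi=\Gamma(W\phi)\in D^{1,2}(\R^N)$. By Lemma~\ref{lem:nondeg}, $\phi$ is a
linear combination of the $Z_k$, so $\phi=0$. The Fredholm alternative now
shows that $I-K$ is invertible on $X_0$. Take $L=\big((I-K)|_{X_0}\big)^{-1}\Pi$.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

\subsection{Truncated fixed-point formulation}

Let $M\ge1$ be a constant, to be fixed in Section~\ref{sec:reduced}. The
unknown is a point $\mathbf z=(\phi_i,\lambda_i,\xi_i)_{i=1,2}$ of the set
\[
\Lambda_\epsilon=\prod_{i=1}^2
\Big(\{\phi\in X:\|\phi\|\le Ms^{N-2}\}\times\mathcal P_i\Big).
\]
From now on, $C_*$ denotes constants that depend only on
$N,\Omega,\beta,\bar\xi_1,\bar\xi_2,\delta$. The constants $C$, those in
$O(\cdot)$, and the required smallness of $\epsilon$ may also depend on $M$.
No constant depends on $\epsilon$ or on $\mathbf z\in\Lambda_\epsilon$.

To $\mathbf z$ we associate the functions
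\[
u_i(x)=\mu_i^{-\frac{N-2}2}(U+\phi_i)_+\Big(\frac{x-\xi_i}{\mu_i}\Big),
\qquad x\in\Omega,
\]
extended by zero. In the $i$th variable the two components become
\[
v_i(y)=\mu_i^{\frac{N-2}2}u_i(\xi_i+\mu_iy),\qquad
w_i(y)=\mu_i^{\frac{N-2}2}u_j(\xi_i+\mu_iy),
\]
and the $i$th equation reads $-\Delta v_i=f_i-g_i$ in $\Omega_i$, where
\[
f_i=\epsilon\mu_i^2v_i+v_i^q,\qquad g_i=|\beta|\,w_i^pv_i^{p-1}.
\]
Both $f_i$ and $g_i$ are bounded, nonnegative, and zero outside $\Omega_i$.
Define
\[
T_i(\mathbf z)=(\G_if_i-\G_ig_i)_+,\qquad
E_i(\mathbf z)=T_i(\mathbf z)-U-K\phi_i .
\]

\begin{Lem}\label{lem:fixed}
For each small $\epsilon$, the maps $E_i:\Lambda_\epsilon\to X$ are continuous
and have relatively compact range. If
\begin{equation}\label{eq:fixed}
\phi_i=LE_i(\mathbf z),\qquad \ell_k(E_i(\mathbf z))=0
\qquad(i=1,2,\ \ 0\le k\le N),
\end{equation}
then $v_i=U+\phi_i$ in $\R^N$ and $(u_1,u_2)$ solves \eqref{eq:system}.
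\end{Lem}

\begin{proof}
By scaling, $T_i(y)=\mu_i^{(N-2)/2}(\zeta_i)_+(\xi_i+\mu_iy)$, where
$\zeta_i\in H_0^1(\Omega)$ solves
\begin{equation}\label{eq:zeta}
-\Delta\zeta_i=\epsilon u_i+u_i^q+\beta u_j^pu_i^{p-1}\quad\text{in }\Omega .
\end{equation}
Fix $\epsilon$. Elements of $X$ are uniformly continuous and $p>1$, so the
right-hand side of \eqref{eq:zeta} is a bounded continuous function of
$\mathbf z$ with values in $L^\infty(\Omega)$. By elliptic regularity
\cite[Chapter~9]{GT}, $\zeta_i$ is a bounded continuous function of $\mathbf z$
with values in $C^1(\overline\Omega)$. Hence $T_i:\Lambda_\epsilon\to X$ is
continuous, and its values are uniformly Lipschitz and supported in a common
ball. Since $K$ is compact, the first assertion follows.

Assume \eqref{eq:fixed}. Lemma~\ref{lem:linear} gives $\phi_i-K\phi_i=E_i$,
that is, $U+\phi_i=T_i$. Thus $v_i=U+\phi_i$ and $u_i=(\zeta_i)_+$. The
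right-hand side of \eqref{eq:zeta} therefore vanishes on $\{\zeta_i<0\}$.
Testing with $\min\{\zeta_i,0\}$ gives $\zeta_i\ge0$. So $u_i=\zeta_i$, and
\eqref{eq:zeta} is the $i$th equation of \eqref{eq:system}. Finally,
$v_i(0)\ge C_N-Ms^{N-2}>0$.
\end{proof}

\subsection{Estimates for the error}

In this subsection we fix $i$ and $\mathbf z\in\Lambda_\epsilon$, and we drop
the index $i$ except from $\Omega_i$. In $\Omega_i$ we have $\jb y\le C/s$, and
hence $|\phi|\le Ms^{N-2}\le CU$. The same holds for the other component, and
$w(y)=(\mu/\mu_j)^{(N-2)/2}v_j\big(\mu(y-a)/\mu_j\big)$. Therefore
\begin{equation}\label{eq:vw}
0\le v\le C\jb y^{2-N},\qquad 0\le w\le C\jb{y-a}^{2-N}\qquad\text{in }\R^N .
\end{equation}

We introduce a Taylor remainder, a boundary term and a coupling term:
\[
r=f-U^q-W\phi-\epsilon\mu^2U,\qquad
h=\Gamma f-\G f,\qquad
m=\min\{\G f,\G g\}.
\]
Note that $U\le C\jb y^{-3}$ because $N\ge5$, so $\Gamma U\in X$. By the
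definition of $r$,
\begin{equation}\label{eq:Gammaf}
\Gamma f=U+K\phi+\epsilon\mu^2\Gamma U+\Gamma r .
\end{equation}
Since $T=\G f-m=\Gamma f-h-m$, we obtain the identity
\begin{equation}\label{eq:split}
E=\epsilon\mu^2\Gamma U+\Gamma r-h-m .
\end{equation}
The next three lemmas treat its last three terms.

\begin{Lem}\label{lem:r}
We have $\|\Gamma r\|\le Cs^{N-1}$, and $|\ell_k(\Gamma r)|\le Cs^N$ for
$1\le k\le N$. Moreover,
\begin{equation}\label{eq:far}
\Gamma f(y)=C_N|y|^{2-N}+O(s^{N-1})\qquad\text{for }|y|\ge R .
\end{equation}
\end{Lem}

\begin{proof}
For $t$ in a bounded set, $|(1+t)_+^q-1-qt|\le Ct^2$. In $\Omega_i$ we apply
this with $t=\phi/U$. Using $N\ge5$ and $\jb y\le C/s$, we find
\[
|r|\le CU^{q-2}\phi^2+\epsilon\mu^2|\phi|
\le Cs^{2N-4}\big(\jb y^{N-6}+1\big)
\le Cs^{2N-4}\jb y^{N-5}\le Cs^{N+1}.
\]
Outside $\Omega_i$ we have $f=0$ and $|y|\ge2R$, so
\[
|r|\le U^q+W|\phi|+\epsilon\mu^2U\le Cs^{N-2}|y|^{-3}.
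\]
The two bounds combine to give $|r|\le Cs^{N+1}\jb{sy}^{-3}$ in $\R^N$. By
\eqref{eq:newton} and scaling, $\|\Gamma r\|\le Cs^{N+1}s^{-2}$. For $k\ge1$,
\eqref{eq:duality} gives
\[
|\ell_k(\Gamma r)|\le Cs^{N+1}\int\jb{sy}^{-3}|y|^{1-N}\,dy\le Cs^N .
\]
Finally, \eqref{eq:newton} yields
$|K\phi|+\epsilon\mu^2\Gamma U\le Cs^{N-2}\jb y^{-1}$, and
$U=C_N|y|^{2-N}+O(|y|^{-N})$. Inserting these bounds in \eqref{eq:Gammaf}
proves \eqref{eq:far}.
\end{proof}

\begin{Lem}\label{lem:h}
We have $\|h\|\le C_*s^{N-2}+Cs^{N-1}$ and, for $1\le k\le N$,
\[
\ell_0(h)=A\mu^{N-2}\varphi_\Omega(\xi)+O(s^{N-1}),\qquad
\ell_k(h)=\frac A{N-2}\,\mu^{N-1}\partial_k\varphi_\Omega(\xi)+O(s^N).
\]
\end{Lem}

\begin{proof}
The function $h\in X$ is harmonic in $\Omega_i$ and equals $\Gamma f$ outside
$\Omega_i$. So \eqref{eq:far} and the maximum principle give the bound for
$\|h\|$. Since $|y|^{2-N}=\mu^{N-2}H(\xi+\mu y,\xi)$ on $\partial\Omega_i$, they
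also give
\[
h(y)=C_N\mu^{N-2}H(\xi+\mu y,\xi)+O(s^{N-1})\qquad\text{in }\Omega_i .
\]
The error here is harmonic in $B_{2R}$, so its gradient at the origin is
$O(s^N)$. Thus
\begin{equation}\label{eq:h0}
h(0)=C_N\mu^{N-2}\varphi_\Omega(\xi)+O(s^{N-1}),\qquad
\nabla h(0)=\tfrac12C_N\mu^{N-1}\nabla\varphi_\Omega(\xi)+O(s^N).
\end{equation}
Interior estimates for $h$ itself give $|\nabla h|\le Cs^{N-1}$ and
$|\nabla^2h|\le Cs^N$ in $B_R$. Hence, for $|y|<R$,
\begin{equation}\label{eq:htaylor}
|h(y)-h(0)|\le Cs^{N-1}|y|,\qquad
|h(y)-h(0)-\nabla h(0)\cdot y|\le Cs^N|y|^2 .
\end{equation}
Both inequalities remain true for $|y|\ge R$, because $\|h\|\le Cs^{N-2}$ and
$|\nabla h(0)|\le Cs^{N-1}$.

The functions $|y|WZ_0$ and $|y|^2WZ_k$, $k\ge1$, are $O(\jb y^{-N-1})$ and so
are integrable. We use the first expansion in \eqref{eq:htaylor} for
$\ell_0(h)$ and the second for $\ell_k(h)$. The result then follows from
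\eqref{eq:int0}, \eqref{eq:intk} and \eqref{eq:h0}.
\end{proof}

The following is the only estimate of the coupling in the existence proof.

\begin{Lem}\label{lem:m}
We have $\|m\|\le C_*s^{N-2}+Cs^{N-1}$, and $|\ell_k(m)|\le Cs^{N-1/2}$ for
$0\le k\le N$.
\end{Lem}

\begin{proof}
Since $f,g\ge0$, we have $0\le m\le\min\{\Gamma f,\Gamma g\}$. By
\eqref{eq:far},
\[
m(y)\le\Gamma f(y)\le C_*s^{N-2}+Cs^{N-1}\qquad\text{for }|y|\ge R .
\]
For $|y|<R$ we use $\Gamma g$. As $(N-2)(p-1)=2$ and $(N-2)p=N$,
\eqref{eq:vw} gives
\begin{equation}\label{eq:g}
g(y')\le C\jb{y'}^{-2}\jb{y'-a}^{-N}.
\end{equation}
For $y'\in\Omega_i\setminus B_R(a)$ it follows that
$g(y')\le Cs^N\jb{y'}^{-2}\le Cs^{N-1/2}\jb{y'}^{-5/2}$. For $y'\in B_R(a)$,
\eqref{eq:geometry} gives $|y'|\ge3R$ and $|y-y'|\ge2R$. Applying
\eqref{eq:newton} to the first region, we obtain
\[
m(y)\le\Gamma g(y)
\le Cs^{N-1/2}+Cs^{N-2}s^2\int_{B_R(a)}\jb{y'-a}^{-N}\,dy'
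\le Cs^{N-1/2}\qquad\text{for }|y|<R,
\]
because the integral is $O(|\log s|)$. This proves the bound for $\|m\|$.
Since $|WZ_k|\le C\jb y^{-N-2}$ for all $k$,
\[
|\ell_k(m)|\le Cs^{N-1/2}+Cs^{N-2}\int_{|y|\ge R}|y|^{-N-2}\,dy
\le Cs^{N-1/2}. \qedhere
\]
\end{proof}

\section{The reduced problem and the degree argument}\label{sec:reduced}

We normalize the finite-dimensional equations in \eqref{eq:fixed} by setting
\[
\mathcal F_i(\mathbf z)=-\left(\frac{\ell_0(E_i)}{\epsilon\mu_i^2},\ \
\frac{N-2}{A\mu_i^{N-1}}\big(\ell_1(E_i),\dots,\ell_N(E_i)\big)\right)
\in\R\times\R^N .
\]

\begin{Prop}\label{prop:expansion}
There is a choice of $M$ such that, for all small $\epsilon$, all
$\mathbf z\in\Lambda_\epsilon$ and $i=1,2$,
\begin{gather}
\|LE_i(\mathbf z)\|<Ms^{N-2},\label{eq:selfmap}\\
\mathcal F_i(\mathbf z)
=\big(A\lambda_i^{N-4}\varphi_\Omega(\xi_i)-B,\ \nabla\varphi_\Omega(\xi_i)\big)
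+O(s^{1/2}).\label{eq:reduced}
\end{gather}
\end{Prop}

\begin{proof}
By \eqref{eq:split} and Lemmas~\ref{lem:r}--\ref{lem:m}, we have
$\|LE_i\|\le C_*s^{N-2}+Cs^{N-1}$, where $C_*$ does not depend on $M$. Take
$M=C_*+1$. Then \eqref{eq:selfmap} holds for small $\epsilon$.

By \eqref{eq:duality}--\eqref{eq:intk}, $\ell_0(\Gamma U)=B$ and
$\ell_k(\Gamma U)=0$ for $k\ge1$. The same three lemmas therefore give
\begin{align*}
\ell_0(E_i)&=\epsilon\mu_i^2B-A\mu_i^{N-2}\varphi_\Omega(\xi_i)+O(s^{N-1}),\\
\ell_k(E_i)&=-\frac A{N-2}\,\mu_i^{N-1}\partial_k\varphi_\Omega(\xi_i)
+O(s^{N-1/2}),\qquad 1\le k\le N .
\end{align*}
Since $\mu_i^{N-4}=\epsilon\lambda_i^{N-4}$ and
$\epsilon\mu_i^2=\lambda_i^2s^{N-2}$, this is \eqref{eq:reduced}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rescaled}]
Fix $M$ as in Proposition~\ref{prop:expansion}. Let
$0<\eta<\min\{\delta,\lambda_1^0/2,\lambda_2^0/2\}$ and
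$J_i=(\lambda_i^0-\eta,\lambda_i^0+\eta)$. By the definition of $\lambda_i^0$,
the inequality
\begin{equation}\label{eq:sign}
(\lambda-\lambda_i^0)\big(A\lambda^{N-4}\varphi_\Omega(\xi)-B\big)>0
\qquad\text{for }\lambda\in\partial J_i
\end{equation}
holds at $\xi=\bar\xi_i$, and hence for $\xi$ near $\bar\xi_i$.
Definition~\ref{def:degree} provides an open set
$D_i\Subset B_\eta(\bar\xi_i)$ such that \eqref{eq:sign} holds for all
$\xi\in\overline{D_i}$ and
\[
0\notin\nabla\varphi_\Omega(\partial D_i),\qquad
\deg(\nabla\varphi_\Omega,D_i,0)\ne0 .
\]
The sets $J_i$ and $D_i$ do not depend on $\epsilon$.

In the Banach space $(X\times\R\times\R^N)^2$ consider the bounded open set
\[
\mathcal O=\prod_{i=1}^2
\Big(\{\phi\in X:\|\phi\|<Ms^{N-2}\}\times J_i\times D_i\Big).
\]
Its closure lies in $\Lambda_\epsilon$. For $0\le t\le1$ and
$\mathbf z\in\overline{\mathcal O}$, put
\[
\Phi_t(\mathbf z)=\Big(\phi_i-tLE_i(\mathbf z),\ \
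t\mathcal F_i(\mathbf z)
+(1-t)\big(\lambda_i-\lambda_i^0,\nabla\varphi_\Omega(\xi_i)\big)\Big)_{i=1,2}.
\]
By Lemma~\ref{lem:fixed}, the map
$(t,\mathbf z)\mapsto\mathbf z-\Phi_t(\mathbf z)$ is continuous and has
relatively compact range.

We claim that $\Phi_t\ne0$ on $\partial\mathcal O$ for all $t$, once $\epsilon$
is below a threshold depending on $\eta$. At a point of $\partial\mathcal O$,
one of the following occurs for some $i$.
\begin{enumerate}
\item $\|\phi_i\|=Ms^{N-2}$. Then $\phi_i\ne tLE_i$ by \eqref{eq:selfmap}.
\item $\lambda_i\in\partial J_i$. By \eqref{eq:reduced}, \eqref{eq:sign} and
the compactness of $\overline{D_i}$, the first entry of $\mathcal F_i$ has the
strict sign of $\lambda_i-\lambda_i^0$. So does the corresponding entry of
$\Phi_t$.
\item $\xi_i\in\partial D_i$. The corresponding entry of $\Phi_t$ is
$\nabla\varphi_\Omega(\xi_i)+O(s^{1/2})$. It is nonzero because
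$\min_{\partial D_i}|\nabla\varphi_\Omega|>0$.
\end{enumerate}
This proves the claim.

The map $I-\Phi_0$ takes values in the finite-dimensional subspace
$\{\phi_1=\phi_2=0\}$. On that subspace $\Phi_0$ is the product of the maps
$\lambda_i\mapsto\lambda_i-\lambda_i^0$ on $J_i$ and $\nabla\varphi_\Omega$ on
$D_i$. Its Brouwer degree is
\[
\deg(\nabla\varphi_\Omega,D_1,0)\,\deg(\nabla\varphi_\Omega,D_2,0)\ne0 .
\]
By Lemma~\ref{lem:degree}, $\Phi_1$ has a zero in $\mathcal O$. This zero
satisfies \eqref{eq:fixed}. Lemma~\ref{lem:fixed} therefore gives a solution of
\eqref{eq:system} with
\[
\|v_i-U\|\le Ms^{N-2},\qquad |\lambda_i-\lambda_i^0|<\eta,\qquad
|\xi_i-\bar\xi_i|<\eta .
\]

Apply this with $\eta=1/n$ for all large $n$, and choose the corresponding
thresholds $\epsilon_n$ to decrease strictly to zero. For
$\epsilon_{n+1}\le\epsilon<\epsilon_n$, take a solution obtained with
$\eta=1/n$. Then
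$(\lambda_{i,\epsilon},\xi_{i,\epsilon})\to(\lambda_i^0,\bar\xi_i)$. Since $M$
does not depend on $\eta$, \eqref{eq:rescaled-bound} holds.

In the original variables, \eqref{eq:rescaled-bound} gives
$|u_i-U_{\mu_i,\xi_i}|\le Cs^{(N-2)/2}$ in $\Omega$. The function
$U_{\mu_i,\xi_i}-PU_{\mu_i,\xi_i}$ is harmonic in $\Omega$, with boundary
values between $0$ and $C_N(2\delta)^{2-N}\mu_i^{(N-2)/2}$. The maximum
principle now gives \eqref{eq:rate}, and both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dead}]
We work in the $i$th variable and drop the index. The other component satisfies
\[
\Delta w=w^{p-1}\big(|\beta|v^p-w^p-\epsilon\mu^2w^{2-p}\big)
\qquad\text{in }\Omega_i .
\]
Let $\rho=\kappa\epsilon^{-1/(N-2)}$, where $\kappa\in(0,1]$ will be chosen
independently of $\epsilon$. As $\epsilon\to0$,
\[
\rho\to\infty,\qquad s\rho\to0,\qquad
s^{N-2}\rho^N\le\epsilon^{\frac4{(N-2)(N-4)}}\to0 .
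\]
The positive constants $c_1,c_2,C_1,C_2$ below do not depend on $\kappa$ or
$\epsilon$. For small $\epsilon$, \eqref{eq:rescaled-bound} and \eqref{eq:vw}
give $v\ge c_1\rho^{2-N}$ and $w\le C_1s^{N-2}$ in $B_{2\rho}\subset B_R$. In
particular, $w^p+\epsilon\mu^2w^{2-p}=O(s^{N-2})=o(\rho^{-N})$ there. Hence
\[
\Delta w\ge c_2\rho^{-N}w^{p-1}\qquad\text{in }B_{2\rho}.
\]

Fix $y_0\in B_\rho$ and set
\[
\psi(y)=C_1s^{N-2}\Big(\frac{|y-y_0|}\rho\Big)^\alpha,\qquad
\alpha=\frac2{2-p}>2 .
\]
We have $\alpha-2=\alpha(p-1)$ and
$s^{(N-2)(2-p)}=\epsilon=\kappa^{N-2}\rho^{2-N}$. Therefore
\[
\Delta\psi=\alpha(\alpha+N-2)\big(C_1s^{N-2}\big)^{2-p}\rho^{-2}\psi^{p-1}
=C_2\kappa^{N-2}\rho^{-N}\psi^{p-1}.
\]
Choose $\kappa$ so that $C_2\kappa^{N-2}\le c_2$. Then
$\Delta(w-\psi)\ge c_2\rho^{-N}(w^{p-1}-\psi^{p-1})$ in $B_\rho(y_0)$, and
$w\le\psi$ on $\partial B_\rho(y_0)$. Testing with $(w-\psi)_+$ gives
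$w\le\psi$ in $B_\rho(y_0)$, so $w(y_0)=0$.

Thus $u_j$ vanishes in the ball with center $\xi_i$ and radius
$\mu_i\rho\ge\frac12\kappa\lambda_i^0\,\epsilon^{\frac1{N-4}-\frac1{N-2}}$.
\end{proof}

\appendix
\section{Auxiliary tools}\label{app}

\begin{Lem}\label{lem:newton}
Estimate \eqref{eq:newton} holds. If $f$ is measurable and
$|f|\le\jb y^{-3}$, then $\Gamma f$ is the unique distributional solution of
$-\Delta u=f$ in $X$, and $|\nabla\Gamma f|\le C(N)$.
\end{Lem}

\begin{proof}
Direct differentiation gives $-\Delta\jb y^{2-b}\ge(b-2)(N-b)\jb y^{-b}$. For
each $n$, the function
\[
\jb y^{2-b}-(b-2)(N-b)\,\Gamma\big(\mathbf 1_{B_n}\jb\cdot^{-b}\big)
\]
is therefore superharmonic. It tends to zero at infinity, so it is
nonnegative. Letting $n\to\infty$ gives \eqref{eq:newton}.

If $|f|\le\jb y^{-3}$, the case $b=3$ shows that $\Gamma f$ is well defined and
tends to zero at infinity. It solves $-\Delta u=f$, and uniqueness follows from
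Liouville's theorem. Finally,
$|\nabla\Gamma f(y)|\le C\int|y-y'|^{1-N}\jb{y'}^{-3}\,dy'$. The integrand is at
most $|y-y'|^{1-N}$ for $|y-y'|\le1$, and at most
$|y-y'|^{-N-2}+\jb{y'}^{-N-2}$ otherwise. So the integral is bounded uniformly
in $y$.
\end{proof}

The next statement is the nondegeneracy of the bubble; see Rey \cite{Rey} and
Bianchi and Egnell \cite{BE}.

\begin{Lem}\label{lem:nondeg}
Every solution $\phi\in D^{1,2}(\R^N)$ of $-\Delta\phi=qU^{q-1}\phi$ is a
linear combination of $Z_0,\dots,Z_N$.
\end{Lem}

The last statement combines the homotopy, reduction and solution properties of
the Leray--Schauder degree; see \cite[Section~8]{Deimling}.

\begin{Lem}\label{lem:degree}
Let $\mathcal O$ be a bounded open subset of a Banach space $Y$. Let
$\mathcal K:[0,1]\times\overline{\mathcal O}\to Y$ be continuous with
relatively compact range, and assume that $\Phi_t=I-\mathcal K(t,\cdot)$ has no
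zero on $\partial\mathcal O$ for any $t\in[0,1]$. Suppose that
$\mathcal K(0,\cdot)$ takes values in a finite-dimensional subspace $Y_0$, and
that the Brouwer degree $\deg(\Phi_0|_{Y_0},\mathcal O\cap Y_0,0)$ is nonzero.
Then $\Phi_1$ has a zero in $\mathcal O$.
\end{Lem}

\end{document}
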